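\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem*{claim}{Claim}

\theoremstyle{definition}
\newtheorem{problem}[subsection]{Problem}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ent}{\mathbb{H}}
\newcommand{\rsum}{\mathbin{\widehat{+}}}

\begin{document}

\title{Sumsets of progression-free sets in abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a set of $n$ elements of an abelian group $G$ with no
non-trivial three-term arithmetic progression. We prove that
$|A+A| \gg n(n/r_3(n))^{1/88}$, extending a theorem of Ruzsa from the
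integers to all abelian groups. More precisely, for each $G$ containing
arbitrarily large such sets, we determine the least value of $|A+A|/|A|$
in terms of $r_3(n)$ and the structure of $G$, up to an absolute constant
in the exponent.
\end{abstract}

\maketitle

\section{Introduction}

Call a subset $A$ of an abelian group \emph{progression-free} if the only
solutions to $a+b=2c$ in $A$ have $a=b=c$. Let $r_3(n)$ be the size of the
largest progression-free subset of $\{1,\dots,n\}$, and put
\begin{equation*}
R(n):=n/r_3(n).
\end{equation*}
Fre{\u\i}man \cite{Fre} showed that large progression-free sets of
integers have large doubling, and Ruzsa \cite{Ruz} tied the rate of growth
to Roth's theorem.

\begin{theorem}[Ruzsa]\label{ruzsa}
Every progression-free set $A$ of $n\geq 1$ integers has
\begin{equation*}
|A+A| \gg n R(n)^{1/4}.
\end{equation*}
\end{theorem}

Apart from the value of the exponent this is best possible, whatever the
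true size of $r_3(n)$. The proof replaces $A$ by a dense set in a finite
group. In a general abelian group the corresponding modelling lemma of
Green and Ruzsa \cite{GR} is much more costly, and it was by a different,
Fourier analytic, argument that Sanders \cite{San} proved the following.

\begin{theorem}[Sanders]\label{sanders}
Every progression-free set $A$ of $n\geq 3$ elements of an abelian group
has
\begin{equation*}
|A+A| \gg n\left(\frac{\log n}{(\log\log n)^3}\right)^{1/3}.
\end{equation*}
\end{theorem}

Henriot \cite{Hen} raised the exponent $1/3$ to $1-o(1)$. Kelley and Meka
\cite{KM} then showed that $R(n)$ grows quasi-polynomially, and after work
of Bloom and Sisask \cite{BS}, Raghavan \cite[Theorem 1.4]{Rag2} proved
that
\begin{equation}\label{rag}
\log R(n) \gg (\log n/\log\log n)^{1/6}
\end{equation}
for large $n$. In the other direction Behrend's construction \cite{Beh}
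gives $\log R(n)\ll\sqrt{\log n}$.

Bounds of quasi-polynomial shape can be carried over to sets of small
doubling in other groups by structure theorems; Schildkraut \cite{Schi}
does so even for solvable groups. This does not recover Theorem
\ref{ruzsa}, however. For a set of doubling $K$ the strongest general
structure theorem, also due to Raghavan \cite{Rag1}, costs a factor
$K^{O(\log\log K)}$, and removing the $\log\log K$ there is the polynomial
Fre{\u\i}man-Ruzsa conjecture.

We shall prove Ruzsa's bound, with a smaller exponent, in every abelian
group, together with a second bound which depends on the group. For
$n\leq |G|$ let
\begin{equation*}
\rho_G(n):=\min\{r:|\langle g_1,\dots,g_r\rangle|\geq n
\textrm{ for some }g_1,\dots,g_r\in G\}.
\end{equation*}

\begin{theorem}\label{main}
Suppose that $A$ is a progression-free set of $n\geq 1$ elements of an
abelian group $G$. Then
\begin{equation*}
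|A+A| \gg n\max\left\{R(n)^{1/88},\ \exp(\rho_G(n)/60)\right\}.
\end{equation*}
\end{theorem}

Thus every upper bound for $r_3(n)$ transfers to all abelian groups with
only a constant loss in the exponent. For instance (\ref{rag}) gives
\begin{equation*}
|A+A| \gg n\exp\left(c(\log n/\log\log n)^{1/6}\right).
\end{equation*}
More to the point, the two terms in Theorem \ref{main} account for the
truth in each individual group. Write $2\cdot X:=\{2x:x\in X\}$. We shall
see that $G$ contains arbitrarily large progression-free sets precisely
when $2\cdot G$ is infinite. For such a group let $K_G(n)$ be the least
value of $|A+A|/|A|$ over progression-free sets $A\subset G$ of size $n$.

\begin{theorem}\label{sharp}
Suppose that $G$ is an abelian group with $2\cdot G$ infinite, and
$n\geq 2$. Then, with absolute implied constants,
\begin{equation*}
\log K_G(n) \asymp \log R(n)+\rho_G(n).
\end{equation*}
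\end{theorem}

When $\rho_G(n)\geq\sqrt{\log n}$ the first term may be dropped, by
Behrend's construction, and the answer is explicit. For example, if $G$ is
the direct sum of infinitely many copies of $\Z/m\Z$ then
$\rho_G(n)=\lceil\log n/\log m\rceil$, so
\begin{equation*}
K_G(n)=n^{\Theta(1/\log m)} \quad\textrm{uniformly for }
3\leq m\leq \exp(\sqrt{\log n}).
\end{equation*}

Our definition of progression-free, which is that of \cite{San}, forbids
triples $x,x+d,x$ with $d$ of order 2. It is natural to ask what happens
if one forbids only progressions with three \emph{distinct} terms. The
group $\F_2^d$ has none of these, so the bound cannot then depend on $|A|$
alone; it turns out that one need only replace $|A|$ by $|2\cdot A|$. Put
\begin{equation*}
M_G(n):=R(n)\exp(\rho_G(n)).
\end{equation*}

\begin{theorem}\label{proper}
Suppose that $A$ is a finite non-empty subset of an abelian group $G$, no
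three distinct elements of which are in arithmetic progression. Then, for
some absolute $c>0$,
\begin{equation*}
|A+A| \gg |A|\,M_G(|2\cdot A|)^{c}.
\end{equation*}
\end{theorem}

Schoen \cite{Sch} and Hegyv\'ari, Hennecart and Plagne \cite{HHP} applied
Theorem \ref{ruzsa} to the restricted sumset
$A\rsum B:=\{a+b:a\in A,\ b\in B,\ a\neq b\}$, and Sanders extended their
result to all abelian groups. We obtain its sharp form.

\begin{theorem}\label{restricted}
There is an absolute $c>0$ such that, for all finite non-empty subsets
$A,B$ of an abelian group $G$,
\begin{equation*}
\frac{|A\rsum B|}{|A+B|}=1+O\left(M_G(|A+B|)^{-c}\right).
\end{equation*}
\end{theorem}

The proof of Theorem \ref{main} uses no structure theorem, and has three
parts. First, we factor out as large a subgroup as we can without
disturbing $A$. This is how Green and Ruzsa \cite{GR} build models in
$\F_2^d$. In general the quotient may be enormous compared with $A$, but
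for each prime $p$ the set $2A-2A$ now meets every subgroup of order $p$.

Second, we show that this forces the quotient to have \emph{rank}
$O(\log K)$ when $A$ is progression-free. The tool is the theorem of
Ellenberg and Gijswijt \cite{EG}. That the polynomial method limits the
rank of a group with a \emph{dense} progression-free subset is well known
(see \cite[Corollary 1]{CLP}, and \cite{Sab} for a related use in finite
groups). Our set may be a factor $p$ short of dense, even within the
$p$-torsion, and we recover this factor by projecting along a suitable
line.

Finally, a group of rank $O(\log K)$ can be cut open at a cost of
$K^{O(1)}$, after which Ruzsa's own argument applies.

These steps occupy \S\S\ref{eg}--\ref{ruz}. In \S\ref{two} we deal with
elements of order 2, which is needed only for Theorem \ref{proper}, and in
\S\ref{examples} we construct examples. The theorems are deduced in
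\S\ref{mainarg}, and \S\ref{remarks} describes what remains open.

\section{Notation}

Implied constants are absolute and logarithms are natural. We write $kA$
for the $k$-fold sumset, to be distinguished from the dilate $2\cdot A$,
and $G[p]:=\{x\in G:px=0\}$. The \emph{rank} of a finite abelian group is
the least number of elements which generate it. This is the maximum over
primes $p$ of the dimension of the $\F_p$-vector space $G[p]$, and a group
of rank $r$ is a product of $r$ cyclic groups.

We use the Pl\"unnecke-Ruzsa inequality (see \cite{TV}) without comment:
if $|A+A|\leq K|A|$ then $|kA-lA|\leq K^{k+l}|A|$.

Given a subgroup $H$ we write $|X/H|$ for the number of cosets of $H$
which meet $X$. If $Y$ lies in a single coset of $H$, then translates of
$Y$ by elements of different cosets are disjoint, so
\begin{equation}\label{fibre}
|X/H|\,|Y|\leq |X+Y|.
\end{equation}

A bijection $\phi:A\rightarrow A'$ is a \emph{Fre{\u\i}man isomorphism}
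when $a_1+a_2=a_3+a_4$ is equivalent to
$\phi(a_1)+\phi(a_2)=\phi(a_3)+\phi(a_4)$. Such a map preserves three-term
progressions, and the sizes of $S+S$ and $2\cdot S$ for all $S\subset A$.
Twice we shall construct a map $\phi$ on a set $S$ with the property that
\begin{equation}\label{reflect}
\phi(a)+\phi(b)=2\phi(c)\ \Longrightarrow\ a=b=c
\qquad (a,b,c\in S).
\end{equation}
Such a map is injective, as one sees by taking $c=b$, and its image is
progression-free.

Finally, if $A$ is progression-free then $x\mapsto 2x$ is injective on
$A$, since $2a=2c$ may be read as $a+a=2c$.

\section{A variant of the Ellenberg-Gijswijt theorem}\label{eg}

We need the following result, which builds on the work of Croot, Lev and
Pach \cite{CLP}, with a constant that is uniform in the prime.

\begin{theorem}[Ellenberg-Gijswijt]\label{capset}
Suppose that $p$ is an odd prime and $S\subset\F_p^d$ is progression-free.
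Then $|S|\leq 3e^{-d/12}p^d$.
\end{theorem}

\begin{proof}
By \cite[Theorem 4]{EG}, $|S|$ is at most three times the number of tuples
in $\{0,\dots,p-1\}^d$ with sum at most $(p-1)d/3$. Let $X$ be uniform on
$\{0,\dots,p-1\}$. The function $\log(\sinh x/x)$ has derivative
$\coth x-1/x\leq x/3$ for $x>0$, so for $t>0$
\begin{equation*}
\mathbb{E}\,e^{t((p-1)/2-X)}=\frac{\sinh(pt/2)}{p\sinh(t/2)}
\leq e^{(p^2-1)t^2/24}.
\end{equation*}
By Markov's inequality with $t=2/(p+1)$, the proportion of such tuples is
at most
\begin{equation*}
\exp\left(\frac{d(p^2-1)t^2}{24}-\frac{d(p-1)t}{6}\right)
=\exp\left(-\frac{d(p-1)}{6(p+1)}\right)\leq e^{-d/12}.\qedhere
\end{equation*}
\end{proof}

The next lemma replaces the size of the whole space by that of a set which
may be $p$ times smaller.

\begin{lemma}\label{project}
Suppose that $p$ is an odd prime, $d\geq 1$ and $S\subset\F_p^d$ is
non-empty and progression-free. Suppose that $E\subset\F_p^d$ contains
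$S+S-2\cdot S$ and has $|E|\geq p^{d-1}$. Then
\begin{equation*}
|S|\leq 12e^{-(d-1)/12}|E|.
\end{equation*}
\end{lemma}

\begin{proof}
Put $m:=\lceil p^d/(4|E|)\rceil$, so that $m-1<p^d/(4|E|)\leq p/4$. We
claim that there is a non-zero $t\in\F_p^d$ with
\begin{equation}\label{avoid}
it\notin E \textrm{ for all integers $i$ with } 1\leq |i|\leq 2(m-1).
\end{equation}
If $m=1$ there is nothing to check. Otherwise each such $i$ is invertible
modulo $p$, so it excludes exactly $|E|$ values of $t$, one of which is
$0$. Since $4(m-1)|E|<p^d$, some value survives.

Let $\psi:\F_p^d\rightarrow\F_p$ be linear with $\psi(t)=1$. As $m\leq p$,
averaging gives $u\in\F_p$ for which
\begin{equation*}
S':=\{s\in S:\psi(s)\in u+\{0,\dots,m-1\}\}
\end{equation*}
has at least $m|S|/p$ elements. Define $\phi(x):=x-\psi(x)t$, a linear map
into $\ker\psi$. If $a,b,c\in S'$ have $\phi(a)+\phi(b)=2\phi(c)$, then
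$a+b-2c=it$ for some integer $i$ with $|i|\leq 2(m-1)$. The left hand side
is in $E$, so $i=0$ by (\ref{avoid}), and hence $a=b=c$.

Thus $\phi$ satisfies (\ref{reflect}) on $S'$. Applying Theorem
\ref{capset} in $\ker\psi$ we get
\begin{equation*}
\frac{p^{d-1}|S|}{4|E|}\leq\frac{m|S|}{p}\leq |\phi(S')|
\leq 3e^{-(d-1)/12}p^{d-1},
\end{equation*}
which rearranges to the stated bound.
\end{proof}

\section{Models of small rank}\label{models}

We say that $A$ is \emph{reduced} in $G$ if $G$ is finite and every
non-trivial subgroup of $G$ contains a non-zero element of $2A-2A$.

\begin{lemma}\label{reduce}
Suppose that $A$ is a finite non-empty subset of an abelian group. Then
there is a surjective homomorphism $\pi:\langle A\rangle\rightarrow G'$
which restricts to a Fre{\u\i}man isomorphism on $A$, and for which
$\pi(A)$ is reduced in $G'$.
\end{lemma}

\begin{proof}
Write $D:=2A-2A$. Since $\langle A\rangle$ is finitely generated it has a
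subgroup $H$ which is maximal subject to $H\cap D=\{0\}$. Let $\pi$ be the
quotient map onto $G':=\langle A\rangle/H$. The condition on $H$ says
exactly that $\pi$ is a Fre{\u\i}man isomorphism on $A$.

The pre-image of a non-trivial subgroup of $G'$ properly contains $H$, so
it contains a non-zero $x\in D$, and then $\pi(x)\neq 0$. Hence every
non-trivial subgroup of $G'$ meets $\pi(D)\setminus\{0\}$. If $g\in G'$
had infinite order then $\langle kg\rangle$ would miss this finite set for
large $k$. So $G'$ is a finitely generated torsion group, and is finite.
\end{proof}

The following proposition is the key to the paper.

\begin{proposition}\label{rank}
Suppose that $A$ is non-empty, progression-free and reduced in $G$, and
that $|A+A|\leq K|A|$. Then $G$ has rank at most $31+60\log K$.
\end{proposition}

\begin{proof}
Let $p$ be a prime for which $V:=G[p]$ has dimension $d\geq 1$, and put
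$E:=(2A-2A)\cap V$. Each of the $(p^d-1)/(p-1)$ lines through the origin
in $V$ contains a non-zero element of $E$, so $|E|\geq p^{d-1}$.

By (\ref{fibre}) we have $|A/V||E|\leq |3A-2A|\leq K^5|A|$. It follows
that there is some $x\in G$ for which $S:=(A-x)\cap V$ has
\begin{equation*}
|S|\geq |A|/|A/V|\geq K^{-5}|E|.
\end{equation*}
The set $S$ is progression-free and $S+S-2\cdot S\subset E$.

If $p$ is odd then Lemma \ref{project} gives $e^{(d-1)/12}\leq 12K^5$,
whence $d\leq 31+60\log K$. If $p=2$ then $|S|=1$, because $x\mapsto 2x$
is both injective and zero on $S$. In this case $2^{d-1}\leq K^5$, which
is a stronger bound.
\end{proof}

\section{An argument of Ruzsa}\label{ruz}

The next lemma is the embedding argument behind Theorem \ref{ruzsa},
applied to a fundamental domain of a finite group.

\begin{lemma}\label{embed}
Suppose that $G$ is a finite abelian group of rank $r$, and $A\subset G$
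is progression-free with $|A|=n\geq 1$ and $|A+A|\leq Kn$. Then
$R(n)\leq 4^{r+2}K^4$.
\end{lemma}

\begin{proof}
Write $G=\prod_{i=1}^r\Z/m_i\Z$, and let
$S\subset\prod_{i=1}^r\{0,\dots,m_i-1\}\subset\Z^r$ be the set of
representatives of the elements of $A$. It is progression-free. The $i$th
coordinates of $E:=S+S-2\cdot S$ lie in an interval of $4m_i-3$ integers,
so the quotient map is at most $4^r$-to-one on $E$, and
\begin{equation*}
N:=4|E|\leq 4^{r+1}|2A-2A|\leq 4^{r+1}K^4n.
\end{equation*}
Choose $\theta\in(\R/\Z)^r$ uniformly at random. For each non-zero
$x\in E$ the probability that $\theta\cdot x$ is at distance less than
$2/N$ from $0$ is $4/N=1/|E|$. There are $|E|-1$ such $x$, so we may fix a
$\theta$ for which none of these events occurs.

Define $\phi:S\rightarrow\{0,\dots,N-1\}$ by
$\phi(s):=\lfloor N\{\theta\cdot s\}\rfloor$, where $\{\cdot\}$ is the
fractional part. If $\phi(a)+\phi(b)=2\phi(c)$ then
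\begin{equation*}
|\{\theta\cdot a\}+\{\theta\cdot b\}-2\{\theta\cdot c\}|<2/N.
\end{equation*}
By the choice of $\theta$ this forces $a+b-2c=0$, and so $a=b=c$. Thus
$\phi$ satisfies (\ref{reflect}) and $n\leq r_3(N)$. Splitting an interval
of length $N$ into intervals of length at most $n$ shows that
$r_3(N)\leq\lceil N/n\rceil r_3(n)$, and therefore
$R(n)\leq\lceil N/n\rceil\leq 4^{r+2}K^4$.
\end{proof}

\section{Elements of order 2}\label{two}

The purpose of this section is to reduce Theorem \ref{proper} to Theorem
\ref{main}.

\begin{proposition}\label{extract}
Suppose that $A$ is a finite non-empty subset of an abelian group with
$|A+A|\leq K|A|$, and no three distinct elements of $A$ are in arithmetic
progression. Then there is a progression-free set $S\subset A$ with
\begin{equation*}
|2\cdot A|\leq (2K)^{O(1)}|S| \quad\textrm{and}\quad
|S+S|\leq (2K)^{O(1)}|S|.
\end{equation*}
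\end{proposition}

Any subset of $A$ on which $x\mapsto 2x$ is injective is progression-free;
the difficulty is to choose one with small sumset. We require two results
from the literature.

\begin{theorem}[{Croot-Lev-Pach, \cite[Theorem 1]{CLP}}]\label{clp}
A subset of $(\Z/4\Z)^u$ with no three distinct elements in arithmetic
progression has size at most $4^{0.93u}$.
\end{theorem}

For the second, write $\Ent$ for Shannon entropy, $U_B$ for a uniform
random element of $B$, and
\begin{equation*}
d[X;Y]:=\Ent(X'-Y')-\tfrac12\Ent(X)-\tfrac12\Ent(Y)\geq 0,
\end{equation*}
where $X',Y'$ are independent copies of $X,Y$.

\begin{theorem}[{Gowers-Green-Manners-Tao, \cite{GGMT}}]\label{pfr}
Let $V$ be a finite vector space over $\F_2$.
\begin{enumerate}
\item If $B\subset V$ is non-empty and $|B+B|\leq L|B|$, then there is a
subgroup $W$ of $V$ with $|W|\leq |B|$ and $|B/W|\leq 2L^{12}$.
\item If $X_1,X_2$ are $V$-valued random variables, then there is a
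subgroup $W$ of $V$ with $d[X_1;U_W]+d[X_2;U_W]\leq 11d[X_1;X_2]$.
\end{enumerate}
\end{theorem}

The proof of the next lemma is adapted from the deduction, by Green,
Manners and Tao \cite{GMT}, of the weak polynomial Fre{\u\i}man-Ruzsa
conjecture in $\Z^d$ from the statement over $\F_2$.

\begin{lemma}\label{tworank}
Suppose that $B$ is a non-empty subset of a finite abelian group $\Gamma$,
that $|B+B|\leq L|B|$, and that $x\mapsto 2x$ is at most $L$-to-one on
$B$. Then there is a subgroup $\Gamma_1$ of $\Gamma$ with
\begin{equation*}
|B/\Gamma_1|\leq L^{49} \quad\textrm{and}\quad
|\Gamma_1/(2\cdot\Gamma_1)|\leq L^{104}.
\end{equation*}
\end{lemma}

\begin{proof}
Choose non-empty $B_1,B_2\subset B$ so as to minimize
\begin{equation*}
\tau(B_1,B_2):=d[U_{B_1};U_{B_2}]+\frac{1}{24}\log\frac{|B|^2}{|B_1||B_2|}.
\end{equation*}
Since $\tau(B,B)\leq\log(|B-B|/|B|)\leq 2\log L$, we have
$|B_i|\geq L^{-48}|B|$ for $i=1,2$. Let $\Gamma_1$ be the group generated
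by $(B_1-B_1)\cup(B_2-B_2)$. By (\ref{fibre}),
$|B/\Gamma_1|\leq |B+B_1|/|B_1|\leq L^{49}$.

Let $X_1,X_2$ be independent and uniform on translates of $B_1,B_2$ which
lie in $\Gamma_1$. For a subgroup $H$ with
$2\cdot\Gamma_1\subset H\subset\Gamma_1$, write $\pi_H$ for the quotient
map and put $h(H):=\Ent(\pi_HX_1)+\Ent(\pi_HX_2)$. Conditioning cannot
increase entropy, so
\begin{equation*}
\Ent(X_1-X_2)\geq\Ent(\pi_HX_1-\pi_HX_2)
+\Ent(X_1-X_2\mid\pi_HX_1,\pi_HX_2).
\end{equation*}
Given $\pi_HX_i$, the variable $X_i$ is uniform on a translate of some
$B_i'\subset B_i$, and $\log(|B_i|/|B_i'|)$ has mean $\Ent(\pi_HX_i)$. The
last inequality therefore says that
\begin{equation*}
\mathbb{E}\,\tau(B_1',B_2')\leq
\tau(B_1,B_2)-d[\pi_HX_1;\pi_HX_2]+h(H)/24.
\end{equation*}
By minimality we conclude that
\begin{equation}\label{stable}
d[\pi_HX_1;\pi_HX_2]\leq h(H)/24.
\end{equation}

Now choose $H$, among these subgroups, to minimize $\log|H|+h(H)$. Apply
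Theorem \ref{pfr}(2) to $\pi_HX_1$ and $\pi_HX_2$ in the $\F_2$-vector
space $\Gamma_1/H$, and write the resulting subgroup as $W=H'/H$. We have
$\Ent(\pi_HX_i-U_W)=\Ent(\pi_{H'}X_i)+\log|W|$, so the conclusion of that
theorem and (\ref{stable}) give
\begin{equation*}
h(H')+\log|H'/H|-\tfrac12h(H)\leq\tfrac{11}{24}h(H).
\end{equation*}
By the choice of $H$ the left hand side is at least $\frac12h(H)$. Hence
$h(H)=0$, which means that $H=\Gamma_1$. Comparing this minimizer with the
subgroup $2\cdot\Gamma_1$ we get
\begin{equation*}
|\Gamma_1/(2\cdot\Gamma_1)|\leq\exp(h(2\cdot\Gamma_1))
\leq |B_1/(2\cdot\Gamma_1)|\,|B_2/(2\cdot\Gamma_1)|.
\end{equation*}
Finally, $2\cdot B_i$ lies in one coset of $2\cdot\Gamma_1$ and has at
least $L^{-49}|B|$ elements. By (\ref{fibre}) each factor on the right is
at most $L^{49}|3B|/|B|\leq L^{52}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{extract}]
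The statement is invariant under Fre{\u\i}man isomorphism, so by Lemma
\ref{reduce} we may assume that $A$ is reduced in a group $G$. Then
$T:=G[2]$ is contained in $2A-2A$. Put $B:=2\cdot A$ and $n:=|B|$. For any
set $X$ we have $|2\cdot X||T|=|X+T|$. Taking $X=A$, $2A$ and $3A$ in turn
gives
\begin{equation}\label{sizes}
|A|\leq n|T|\leq K^5|A|,\qquad |B+B|\leq K^6n,\qquad |3B|\leq K^7n.
\end{equation}

\begin{claim}
The map $x\mapsto 2x$ is at most $(2K)^{O(1)}$-to-one on $B$.
\end{claim}

\begin{proof}
Put $V:=T\cap 2\cdot G$ and let $B_0$ be a largest intersection of $B$
with a coset of $V$; we have to bound $|B_0|$. By (\ref{fibre}) and
(\ref{sizes}),
\begin{equation*}
|B/V|\,|B_0+B_0|\leq K^7n\leq K^7|B/V|\,|B_0|.
\end{equation*}
Theorem \ref{pfr}(1), applied to a translate of $B_0$, gives a subgroup
$W\subset V$ with $|W|\leq|B_0|$ and $|B_0/W|\leq 2K^{84}$. Some coset of
$W$ then contains at least $|W|/(2K^{84})$ elements of $B$, so
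$|B/W|\leq 2K^{90}n/|W|$ by (\ref{fibre}) and (\ref{sizes}).

Let $W':=\{x\in G:2x\in W\}$. Since $W\subset 2\cdot G$ we have
$2\cdot W'=W$ and $|W'|=|T||W|$; also $|A/W'|=|B/W|$. So there is a coset
of $W'$ on which $A$ has density at least
\begin{equation*}
\frac{|A|}{|B/W||T||W|}\geq\frac{|A|}{2K^{90}n|T|}\geq\frac{1}{2K^{95}}.
\end{equation*}
The exponent of $W'$ divides 4, so $W'$ has a subgroup isomorphic to
$(\Z/4\Z)^u$ with $2^u=|W|$. By averaging, the same density bound holds on
a coset of this subgroup. Theorem \ref{clp} now gives
$4^{0.07u}\leq 2K^{95}$, and the claim follows because
$|B_0|\leq 2K^{84}|W|$.
\end{proof}

Apply Lemma \ref{tworank} to $B$ in the group $2\cdot G$, with
$L=(2K)^{O(1)}$. We get a subgroup $\Gamma_1$ for which both
$|B/\Gamma_1|$ and $2^d:=|\Gamma_1/(2\cdot\Gamma_1)|$ are $(2K)^{O(1)}$.
The Sylow 2-subgroup of $\Gamma_1$ has $d$ generators, which we may write
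as $2y_1,\dots,2y_d$ with $y_i\in G$. Let $G_1$ be generated by
$y_1,\dots,y_d$ and the elements of $\Gamma_1$ of odd order. Then
\begin{equation*}
2\cdot G_1=\Gamma_1\quad\textrm{and}\quad |G_1[2]|\leq 2^d.
\end{equation*}
The pre-image of $\Gamma_1$ under doubling is $G_1+T$, so
$|A/G_1|\leq|T||B/\Gamma_1|$. By (\ref{sizes}) some coset of $G_1$ meets
$A$ in a set $A_1$ of size at least $n/(K^5|B/\Gamma_1|)$.

Let $S\subset A_1$ contain exactly one pre-image of each element of
$2\cdot A_1$. Doubling is at most $2^d$-to-one on every coset of $G_1$,
and each of $A_1$ and $S+S$ lies in such a coset. Hence
\begin{equation*}
|S|\geq 2^{-d}|A_1|\geq (2K)^{-O(1)}n \quad\textrm{and}\quad
|S+S|\leq 2^d|B+B|\leq (2K)^{O(1)}n.
\end{equation*}
Lastly, suppose that $a+b=2c$ in $S$. If $a\neq b$ then $a,b,c$ are
distinct, contrary to hypothesis. So $a=b$ and $2a=2c$, whence $a=c$.
\end{proof}

\section{Examples}\label{examples}

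\begin{proposition}\label{example}
Suppose that $2\cdot G$ is infinite and $n\geq 2$, and put $r:=\rho_G(n)$.
Then there is a progression-free set $A\subset G$ with $|A|=n$ and
\begin{equation*}
|A+A|\leq 2^{3r+2}R(n)^2n.
\end{equation*}
\end{proposition}

\begin{proof}
We first find a box $Q=\prod_{i=1}^r\{0,\dots,k_i-1\}$ whose size $N$
satisfies $2^{-r}n\leq N\leq n$, and a homomorphism $\Z^r\rightarrow G$
which is injective on $Q+Q$. If $G$ has an element of infinite order then
$r=1$ and we take $k_1=n$. Otherwise $G$ has a subgroup
$\prod_{i=1}^r\Z/m_i\Z$ of order at least $n$. Start with
$k_i=\lceil m_i/2\rceil$, so that the injectivity holds and
$N\geq 2^{-r}n$. While $N>n$, lower some $k_i\geq 2$ by one. Each step at
most halves $N$, so we end in the required range.

The homomorphism $x\mapsto x_1+k_1x_2+k_1k_2x_3+\cdots$ maps $Q$
bijectively to $\{0,\dots,N-1\}$, so $Q$ has a progression-free subset of
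size $r_3(N)$. Its image $S_0\subset G$ is progression-free, with
\begin{equation*}
n\geq |S_0|=r_3(N)\geq 2^{-r}r_3(n) \quad\textrm{and}\quad
|S_0+S_0|\leq 2^rn.
\end{equation*}

We now enlarge this set. Given a finite progression-free $S_j$, put
$D:=2S_j-2S_j$. As $2\cdot G$ is infinite there is some $t$ with
$2t\notin D\cup 2\cdot D$, and then none of $\pm t,\pm 2t$ is in $D$. Let
$S_{j+1}:=S_j\cup(S_j+t)$, a disjoint union. If
\begin{equation*}
(a+\epsilon_1t)+(b+\epsilon_2t)=2(c+\epsilon_3t)
\end{equation*}
with $a,b,c\in S_j$ and $\epsilon_i\in\{0,1\}$, then
$(\epsilon_1+\epsilon_2-2\epsilon_3)t\in D$. So the $\epsilon_i$ are all
equal, and then $a=b=c$. Thus $S_{j+1}$ is progression-free; it is twice
as large as $S_j$, and its sumset is at most three times as large.

Let $j$ be least with $|S_j|\geq n$, so that
$2^j\leq 2n/|S_0|\leq 2^{r+1}R(n)$. Any $n$-element subset $A$ of $S_j$
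has $|A+A|\leq 4^j2^rn$, as required.
\end{proof}

\section{The main arguments}\label{mainarg}

\begin{proof}[Proof of Theorem \ref{main}]
Put $K:=|A+A|/n$ and take $\pi:\langle A\rangle\rightarrow G'$ from Lemma
\ref{reduce}. The set $\pi(A)$ is progression-free and reduced, and has
size $n$ and doubling $K$. By Proposition \ref{rank} the rank $r$ of $G'$
is at most $31+60\log K$. Since $60\log 4<84$, Lemma \ref{embed} gives
\begin{equation*}
R(n)\leq 4^{r+2}K^4\leq 4^{33}K^{88}.
\end{equation*}
For the second bound, lift $r$ generators of $G'$ to $\langle A\rangle$.
The lifts generate a subgroup of $G$ which maps onto $G'$, and so has at
least $n$ elements. Hence $\rho_G(n)\leq r\leq 31+60\log K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
The upper bound is Proposition \ref{example}, since $\rho_G(n)\geq 1$.
Theorem \ref{main} gives $\log R(n)+\rho_G(n)\ll 1+\log K_G(n)$, so it
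remains to see that $K_G(n)\geq 3/2$. If $A$ is progression-free and
$a\in A$ then $2\cdot A$ and $a+(A\setminus\{a\})$ are disjoint, whence
$|A+A|\geq 2n-1\geq 3n/2$.
\end{proof}

For the remaining theorems it is convenient to let $n$ exceed the size of
the progression-free set.

\begin{lemma}\label{compare}
Suppose that $S\subset G$ is finite, non-empty and progression-free with
$|S+S|\leq K|S|$, and that $|S|\leq n\leq\min\{K|S|,|G|\}$. Then
$M_G(n)\leq (2K)^{O(1)}$.
\end{lemma}

\begin{proof}
Since $r_3$ is non-decreasing, $R(n)\leq KR(|S|)$. Adjoining a new element
to a finite subgroup at least doubles its order, so
$\rho_G(n)\leq\rho_G(|S|)+\lceil\log_2K\rceil$. Now apply Theorem
\ref{main} to $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{proper}]
Put $K:=|A+A|/|A|$ and $n:=|2\cdot A|$, and let $S$ be the set given by
Proposition \ref{extract}. We have $|S|=|2\cdot S|\leq n$, so Lemma
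\ref{compare} applies and gives $M_G(n)\leq (2K)^{O(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{restricted}]
We use the reduction of \cite{Sch,HHP} in the form given in \cite{San}.
Put $n:=|A+B|$ and $X:=(A+B)\setminus(A\rsum B)$, which we may assume to
be non-empty. Each $x\in X$ equals $2s$ for some $s\in A\cap B$. Choose
one such $s$ for each $x$ and call the resulting set $S$.

If $a+b=2c$ in $S$ then $a=b$, because $2c\notin A\rsum B$. Then $2a=2c$,
so $a=c$. Thus $S$ is progression-free, and $S+S\subset A+B$. Lemma
\ref{compare} with $K=n/|S|=n/|X|$ gives $|X|/n\ll M_G(n)^{-c}$.
\end{proof}

When $2\cdot G$ is infinite, Theorems \ref{proper} and \ref{restricted}
are also sharp apart from the value of $c$. For the first this is
Proposition \ref{example}. For the second take $B=A$ to be the set given
by that proposition. The proportion of $A+A$ missing from $A\rsum A$ is
then $|A|/|A+A|\geq M_G(|A|)^{-O(1)}$, and $M_G(|A|)\leq 2M_G(|A+A|)$.

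\section{Concluding remarks}\label{remarks}

The strongest bound one could hope for in all abelian groups is
\begin{equation}\label{dream}
|A+A|\gg |A|\exp(c\sqrt{\log|A|}).
\end{equation}
Theorem \ref{main} proves this whenever $\rho_G(|A|)\gg\sqrt{\log|A|}$,
and in particular in groups of exponent at most $\exp(\sqrt{\log|A|})$. We
have not proved it in general, nor have we improved any bound for
$r_3(n)$. What Theorems \ref{main} and \ref{sharp} show is that this is
the only obstacle: (\ref{dream}) holds in every abelian group if and only
if $r_3(n)\ll n\exp(-c'\sqrt{\log n})$ for some $c'>0$.

We have made no effort to optimize the exponent $1/88$. Most of the loss
comes from paying $4^r$ in Lemma \ref{embed} while saving only $e^{-r/12}$
in Theorem \ref{capset}.

\begin{problem}
Does Theorem \ref{ruzsa} hold in every abelian group with the exponent
$1/4$?
\end{problem}

Sanders derived Theorem \ref{sanders} from a lower bound for the
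\emph{number} of progressions in a set of small doubling. Our method does
not give such a bound, since Proposition \ref{rank} fails for sets which
merely have few progressions. Write $N(\alpha)$ for the least $N$ with
$r_3(N)<\alpha N$.

\begin{problem}
Is there an absolute $C$ such that every finite subset $A$ of an abelian
group with $|A+A|\leq K|A|$ contains at least $N((2K)^{-C})^{-C}|A|^2$
solutions to $a+b=2c$?
\end{problem}

\end{document}
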